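\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Cppw}{C_{\rm ppw}}
\newcommand{\Cqo}{C_{\rm qo}}
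\newcommand{\wk}[1]{\|#1\|_{\rm w}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}

\title{Is a fixed number of boundary elements per wavelength enough to compute the far field?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boundary element computations of wave scattering are usually run with a fixed number of unknowns per wavelength. This rule has been justified for sound-soft obstacles that are smooth and nontrapping. For trapping obstacles, and for sound-hard ones, the standard second-kind methods can violate it for worst-case data; that is, they suffer from the pollution effect.

We prove that the rule is correct, with or without trapping, for the far-field pattern computed by the Galerkin method from the classical first-kind equations. These are the single-layer equation, the hypersingular equation, and the electric field integral equation for Maxwell's equations. Any prescribed relative error, in mean square over incident and observation directions, is attained at every large wavenumber $k$ with $O(k^{d-1})$ piecewise polynomials of fixed degree. The result holds for every Lipschitz polyhedron, and for every piecewise-smooth obstacle whose periodic billiard rays have measure zero. In the same generality, the method is quasi-optimal, uniformly in $k$, on a subspace whose codimension is an arbitrarily small multiple of $k^{d-1}$.

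For the two acoustic problems and an arbitrary Lipschitz obstacle, we also prove that the squared far-field error on a mesh of width $h$, averaged over $K/2\le k\le K$, is at most $ChK$. The proofs use no bound on the norm of a solution operator.
\end{abstract}

\section{Introduction}

Galkowski and Spence \cite{GS23} proved that the $h$-version of the boundary element method (BEM) is free of pollution for smooth, nontrapping, sound-soft obstacles. In applications the method is used with a fixed number of points per wavelength far outside this class: the obstacles have edges and cavities, and are often sound-hard or perfectly conducting. The main result of this paper, Theorem \ref{thm:main}, justifies this practice for the computation of the far-field pattern.

We first describe the scattering problems (\S\ref{sec:problems}), the measure of accuracy (\S\ref{sec:accuracy}), earlier work (\S\ref{sec:known}), and the numerical method (\S\ref{sec:bie}--\ref{sec:galerkin}). The results are stated in \S\ref{sec:results}, the ideas are explained in \S\ref{sec:ideas}, and the proofs occupy \S\ref{sec:energy}--\ref{sec:average} and two appendices.

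\subsection{The three scattering problems}\label{sec:problems}

Let $\Omega^-\subset\Rea^d$, $d\ge2$, be a nonempty bounded Lipschitz open set with connected exterior $\Omega^+$, boundary $\Gamma$, and unit normal $\nu$. We treat the sound-soft (D), sound-hard (N), and perfectly conducting (M) problems together, using the following notation. In case (M), $d=3$.
\begin{center}
\begin{tabular}{lllll}
\toprule
 & field $u$ & $\cL$ & $\cB u$ & symbol $\Pi(\xi)$ of $\cL$\\
\midrule
(D) & pressure & $-\Delta$ & $0$ & $\xi\cdot\xi$\\
(N) & velocity & $-\nabla\dv$ & $(\partial_iu_j-\partial_ju_i)_{i<j}$ & $\xi\xi^T$\\
(M) & electric field & $\curl\curl$ & $\dv u$ & $(\xi\cdot\xi)I-\xi\xi^T$\\
\bottomrule
\end{tabular}
\end{center}
In each case $\cL+\cB^*\cB=-\Delta$ and $\cB\cL=0$, and $\Pi(\omega)$ is a projection when $\omega\cdot\omega=1$. The dot product and the pairing $\langle\cdot,\cdot\rangle$ are bilinear, while $(\cdot,\cdot)$ denotes an inner product.

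Given $k>0$, $\omega\in\Sph$, and $p\in\ran\Pi(\omega)$, let $u^I(x):=p\,\re^{\ri k\omega\cdot x}$. The total field is the unique solution, with locally finite energy, of
\[
(\cL-k^2)u=0\ \text{ in }\Omega^+,\qquad \Pi(\nu)u=0\ \text{ on }\Gamma,
\]
such that each component of $u-u^I$ satisfies the Sommerfeld radiation condition. Case (N) is the usual Neumann problem, written for the gradient of the pressure. The \emph{far-field pattern} $u^\infty(\theta,\omega):\ran\Pi(\omega)\to\ran\Pi(\theta)$ is defined by
\[
(u-u^I)(r\theta)=\re^{\ri kr}r^{-(d-1)/2}\big(u^\infty(\theta,\omega)p+O(r^{-1})\big)\quad\text{as }r\to\infty .
\]

\begin{definition}[Piecewise smooth]\label{def:pw}
The Lipschitz boundary $\Gamma$ is \emph{piecewise smooth} if there is a closed, possibly empty, set $\Sigma\subset\Gamma$ such that $\Gamma\setminus\Sigma$ is $C^\infty$ and, with $\varrho(x):=\min\{1,\dist(x,\Sigma)\}$,
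\begin{equation}\label{eq:pw}
\big|\{x\in\Gamma:\varrho(x)<\delta\}\big|\le C\delta,\qquad |\nu(x)\cdot(x-y)|\le C|x-y|^2/\varrho(x)
\end{equation}
for all $\delta>0$, $x\in\Gamma\setminus\Sigma$, and $y\in\Gamma$.
\end{definition}

This class contains smooth boundaries, Lipschitz polytopes, their curvilinear analogues, and bodies with conical tips.

Each $(x,\omega)\in\Gamma\times\Sph$ with $x\notin\Sigma$ and $\omega\cdot\nu(x)\neq0$ launches a billiard ray into $\Omega^-$ or $\Omega^+$. We call a ray \emph{regular} if it meets $\Gamma$ only transversally, only outside $\Sigma$, and only finitely often in bounded time. Almost every ray is regular. Indeed, the lines meeting $\Sigma$ form a null set because $|\Sigma|=0$, and so do the tangent lines, by Sard's theorem. The billiard map preserves $|\omega\cdot\nu|\rd s\rd\omega$, so almost every ray avoids these lines, and Poincar\'e recurrence rules out accumulation of reflections.

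\begin{assumption}[Few periodic rays]\label{ass:rays}
$\Gamma$ is piecewise smooth, and the points of $\Gamma\times\Sph$ that launch a regular periodic ray form a set of measure zero.
\end{assumption}

This is the hypothesis of the two-term Weyl law \cite{DG75,Iv80}. It allows trapping of any strength, including trapped sets of positive measure. It holds for strictly convex analytic boundaries \cite{SV97} and generic smooth ones \cite{PS92}, and Ivrii conjectured that it holds for all smooth ones.

\emph{It holds for every Lipschitz polytope.} Unfolding a periodic ray gives a line that is translated along itself by an element $g$ of the countable group generated by the reflections in the faces. The direction of that line is the direction of $\lim_{n\to\infty}g^n(0)/n$, so only countably many directions occur.

\subsection{What does it mean for the far field to be free of pollution?}\label{sec:accuracy}

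We use the norm
\[
\|u^\infty\|^2:=\int_{\Sph}\int_{\Sph}|u^\infty(\theta,\omega)|^2\rd\theta\rd\omega,
\]
where $|\cdot|$ is the Frobenius norm. Thus $\|u^\infty\|^2$ is the scattering cross-section, integrated over incident directions and summed over polarisations. We say that an approximation $u_h^\infty$, computed on a mesh of width $h$, is \emph{free of pollution} if $\|u^\infty-u_h^\infty\|/\|u^\infty\|$ can be kept below any given tolerance, for all large $k$, by keeping $hk$ below a constant. On quasi-uniform meshes this means that $O(k^{d-1})$ unknowns suffice.

This is a version of Question Q2 in \cite[\S1.3]{GS23}, which asks about the relative error for physically relevant data. Question Q1 there asks about quasi-optimality for all data.

\subsection{What is known about pollution in boundary element methods}\label{sec:known}

For finite elements of fixed degree, pollution is unavoidable \cite{BS00}. For the BEM, L\"ohndorf and Melenk \cite{LM11} removed it by letting the degree grow like $\log k$. They assume an analytic boundary and a polynomial bound on the inverse of the integral operator. For fixed degree, \cite{GS23} proves $k$-uniform quasi-optimality when $hk$ is small, for the second-kind Dirichlet equations on smooth nontrapping obstacles.

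The closest subsequent work is by Galkowski, Rachh, and Spence \cite{GRS25}, for second-kind equations on smooth obstacles. If the inverse has polynomially bounded norm $\rho$, they prove that $k^{d-1}\rho^{(d-1)/(2p+2)}$ unknowns of degree $p$ give control of the Galerkin error. They also prove that pollution, in the sense of Q1, does occur: for the Dirichlet equations with trapping obstacles, and for the Neumann equations even without trapping.

For first-kind equations, $k$-explicit bounds on the operators are given in \cite{CS26}. For the electric field integral equation, convergence at fixed $k$ is classical \cite{BH03}. Modal analyses on the circle and the sphere \cite{GMA25a,GMA25b} find discretisation errors that grow with $k$ at fixed $hk$.

We know of no earlier proof of $k$-uniform accuracy, at fixed degree and fixed $hk$, for a trapping obstacle or for the electric field integral equation on a general surface.

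\subsection{The scattering problems solved via first-kind integral equations}\label{sec:bie}

We regard densities as distributions on $\Rea^d$ supported in $\Gamma$. The space $X$ of densities consists of
\[
\text{(D) } \phi\,\delta_\Gamma,\ \phi\in H^{-1/2}(\Gamma);\qquad
\text{(N) } \phi\,\nu\,\delta_\Gamma,\ \phi\in H^{1/2}(\Gamma);\qquad
\text{(M) } \phi\,\delta_\Gamma,\ \phi\in H^{-1/2}(\dv_\Gamma,\Gamma).
\]
Densities therefore take values in $\ran\Pi(\nu)$. If $v\in X$, then $v$ and $\cB v$ lie in $H^{-1}(\Rea^d)$. Moreover $\cB v$ is again a layer on $\Gamma$, with density $\pm\nu\wedge\nabla_\Gamma\phi$ in case (N) and $\dv_\Gamma\phi$ in case (M). We do not distinguish a layer from its density when taking norms on $\Gamma$.

Let $\Phi_k$ be the outgoing fundamental solution of $-\Delta-k^2$, and set
\[
\cU_kv:=(I-k^{-2}\cB^*\cB)\,\Phi_k*v,\qquad
a_k(v,w):=\langle\Phi_k*v,\overline w\rangle-k^{-2}\langle\Phi_k*\cB v,\cB\overline w\rangle .
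\]
Then $(\cL-k^2)\cU_kv=v$, and $u=u^I-\cU_kv$ solves the scattering problem precisely when
\begin{equation}\label{eq:bie}
a_k(v,w)=\langle u^I,\overline w\rangle\quad\text{for all }w\in X .
\end{equation}
This is the single-layer equation in case (D), the hypersingular equation in Maue's form in case (N), and the electric field integral equation in case (M). We give $X$ the energy norm
\[
\|v\|_k^2:=a_{\ri k}(v,v),
\]
which for each $k$ is equivalent to the usual norm. The form $a_k$ defines a Fredholm operator of index zero on $X$; see \cite{Mc00,BH03}.

\subsection{The Galerkin method and the boundary-element spaces}\label{sec:galerkin}

Given a finite-dimensional space $V_h\subset X$, the Galerkin method seeks $v_h\in V_h$ satisfying \eqref{eq:bie} for all $w\in V_h$. Let $u_h^\infty$ be the far-field pattern of $-\cU_kv_h$. By Lemma \ref{lem:energy}, $u_h^\infty$ is well defined for all $k$ and $h$, even when the Galerkin matrix is singular.

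\begin{assumption}\label{ass:Vh}
(i) For each compact $\Gamma'\subset\Gamma\setminus\Sigma$ there is $C$ such that, for all $h$ and all smooth densities $\psi$ supported in $\Gamma'$, some $\psi_h\in V_h$ satisfies
\[
\|\psi-\psi_h\|_{L^2(\Gamma)}\le Ch\|\psi\|_{H^1},\qquad \|\cB(\psi-\psi_h)\|_{L^2(\Gamma)}\le Ch\|\psi\|_{H^2}.
\]
(ii) In case (M), there is $C$ such that, for all $h$, $k\ge1$, and $v\in V_h$, there are $w\in V_h$ and $q\in L^2(\Gamma)$ with
\begin{equation}\label{eq:lift}
\dv_\Gamma v=\dv_\Gamma w+kq,\qquad
\|w\|_{L^2}+\|q\|_{L^2}\le C\sup_{f\in H^1(\Gamma)}\frac{|\langle\dv_\Gamma v,f\rangle|}{\|\nabla_\Gamma f\|_{L^2}+k\|f\|_{L^2}} .
\end{equation}
\end{assumption}

The standard spaces of any fixed degree on shape-regular meshes satisfy Assumption \ref{ass:Vh}. These are the piecewise polynomials in case (D), the continuous piecewise polynomials in case (N), and the Raviart--Thomas spaces in case (M), whose lowest-order member is the Rao--Wilton--Glisson space \cite{RWG82}. Part (i) is the usual interpolation estimate \cite{SS11,BH03}, and part (ii) is checked in Appendix \ref{app:RT}. On general Lipschitz boundaries we use the following equally standard property instead.

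\begin{assumption}\label{ass:Vh2}
There is $C$ such that, for all $h$ and $\phi\in H^1(\Gamma)$, the scalar density $\phi_h$ of some element of $V_h$ satisfies $\|\phi-\phi_h\|_{L^2}\le Ch\|\phi\|_{H^1}$ and, in case (N), also $\|\phi_h\|_{H^1}\le C\|\phi\|_{H^1}$.
\end{assumption}

\section{The main results: the far field is free of pollution}\label{sec:results}

\begin{theorem}[Relative far-field error for $hk$ sufficiently small]\label{thm:main}
Consider any of (D), (N), (M), and suppose that Assumptions \ref{ass:rays} and \ref{ass:Vh} hold. For every $\eps>0$ there exist $k_0,\Cppw>0$ such that
\[
\text{if}\quad k\ge k_0\quad\text{and}\quad hk\le\Cppw,\quad\text{then}\quad
\|u^\infty-u_h^\infty\|\le\eps\,\|u^\infty\| .
\]
\end{theorem}

No large wavenumber is excluded. The theorem covers interior resonances, where \eqref{eq:bie} is not uniquely solvable, and wavenumbers where the exterior solution operator is exponentially large. In particular, on any perfectly conducting Lipschitz polyhedron, the Rao--Wilton--Glisson method computes the far-field pattern to a given relative accuracy with $O(k^2)$ unknowns.

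The second result concerns arbitrary data. It says that the failure of quasi-optimality is confined to an arbitrarily small proportion of the degrees of freedom.

\begin{theorem}[Quasi-optimality on a subspace of small codimension]\label{thm:qo}
Under the hypotheses of Theorem \ref{thm:main}, for every $\eta>0$ there exist $k_0,\Cppw,\Cqo>0$ such that the following holds whenever $k\ge k_0$ and $hk\le\Cppw$. There is a subspace $X_0\subset X$ of codimension at most $\eta k^{d-1}$ such that, for every $v\in X_0$, the Galerkin equations $a_k(v_h,w)=a_k(v,w)$, $w\in V_h$, have a solution $v_h\in V_h$ with
\[
\|v-v_h\|_k\le\Cqo\min_{w\in V_h}\|v-w\|_k .
\]
\end{theorem}

For the acoustic problems, averaging in $k$ removes Assumption \ref{ass:rays} and gives a rate.

\begin{theorem}[Arbitrary Lipschitz obstacles]\label{thm:average}
Consider (D) or (N), let $\Gamma$ be Lipschitz, and suppose that Assumption \ref{ass:Vh2} holds. There is $C>0$ such that, for all $K\ge1$ and $hK\le1$,
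\[
\frac1K\int_{K/2}^{K}\|u^\infty-u_h^\infty\|^2\rd k\le C\,hK .
\]
\end{theorem}

\begin{remark}[Scope]
Theorems \ref{thm:main} and \ref{thm:average} bound a mean over incident directions. They therefore control most directions, but not a prescribed one, and they do not bound the error in the density. The constants in Theorems \ref{thm:main} and \ref{thm:qo} are obtained by contradiction and are not explicit. The proofs use the first-kind structure, and we make no claim about second-kind equations. Remark \ref{rem:circle} shows that the worst-case analogue of Theorem \ref{thm:main} is false and that $k_0$ must depend on $\eps$.
\end{remark}

\section{Discussion of the ideas behind the proofs}\label{sec:ideas}

The analyses in \cite{LM11,GS23,GRS25} are governed by the size of the smallest singular value of the integral operator. We estimate instead the \emph{number} of small singular values. The proof of Theorem \ref{thm:main} has three ingredients.
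\begin{enumerate}
\item The Galerkin method conserves energy exactly, so the exact and discrete far-field operators are both contractions (Lemma \ref{lem:energy}).
\item After imposing $\eta k^{d-1}$ linear conditions, with $\eta$ arbitrarily small, the integral operator is bounded and satisfies a G\aa rding inequality, uniformly in $k$ (\S\ref{sec:operators}).
\item A space of approximate null vectors of the exact or discrete operator has dimension $o(k^{d-1})$ (Proposition \ref{prop:key} and Corollary \ref{cor:stab}).
\end{enumerate}

\paragraph{Discussion of Point 1.}
The squared Hilbert--Schmidt norm of the far-field operator is at least a multiple of $k^{d-1}$ (Appendix \ref{app:lower}). By Point 1, a mode that is computed completely wrongly adds only $O(1)$ to the squared error, however ill-conditioned the problem is. We can therefore afford to lose $o(k^{d-1})$ modes. Energy conservation by moment methods was observed by Amitay and Galindo \cite{AG69}.

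\paragraph{Discussion of Point 2.}
Waves that graze $\Gamma$ make the norm of the operator grow with $k$. They occupy a small part of phase space, as do the waves near $\Sigma$, so we discard both and need no theory of diffraction. Working modulo operators of small relative rank is familiar from the study of Toeplitz matrices \cite{Ty96}. Near-zero eigenvalues of Helmholtz integral operators are counted, for a different purpose, in \cite{MGSS22}.

\paragraph{Discussion of Point 3.}
We test an approximate null vector against a Gaussian beam \cite{Ra82} launched from $\Gamma$. If the ray never escapes, we switch the beam off slowly over a length $T$. For a non-periodic ray, the errors made on different segments are almost orthogonal, and their total is $O(T^{-1/2})$. This is the mechanism that prevents eigenvalue clusters in \cite{DG75,Iv80}. Since we only count dimensions, we may treat one ray at a time, without any uniformity.

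\paragraph{Discussion of Theorem \ref{thm:average}.}
Adding one basis function changes the far-field operator by a rank-one operator, whose norm is the sine of the argument of a Herglotz function of $k^2$. Averages of this argument are determined at imaginary wavenumbers, where the problem is coercive and local. This is a finite-dimensional use of the spectral shift function of Birman and Krein \cite{BK62}. That trapping has a weak effect at most frequencies was shown for the continuous problem in \cite{LSW21}.

\section{Energy conservation and estimates on large subspaces}\label{sec:energy}

\paragraph{The far-field operators.}
Write $\widehat v(\xi):=\langle v,\re^{-\ri\xi\cdot x}\rangle$, componentwise. The far-field pattern of $\cU_kv$ is $c_k\Pi(\theta)\widehat v(k\theta)$, where $|c_k|=(2k)^{-1}(k/2\pi)^{(d-1)/2}$. Let $\cG$ be the space of $g\in L^2(\Sph)$ with $g(\theta)\in\ran\Pi(\theta)$, and define
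\[
\cF v(\theta):=k^{1/2}|c_k|\,\Pi(\theta)\widehat v(k\theta),\qquad
u^I_g(x):=k^{1/2}|c_k|\int_{\Sph}\re^{\ri k\omega\cdot x}g(\omega)\rd\omega .
\]
Then $\cF:X\to\cG$ and $\langle u_g^I,\overline w\rangle=(g,\cF w)$. Since $\Im\Phi_k(x)=k|c_k|^2\int_{\Sph}\re^{\ri k\theta\cdot x}\rd\theta$,
\begin{equation}\label{eq:optical}
\Im a_k(v,v)=\|\cF v\|^2 .
\end{equation}
Let $A:X\to X$ be the operator of $a_k$, and let $P_V$ be the orthogonal projection of $X$ onto $V$.

\begin{lemma}[Energy conservation]\label{lem:energy}
Let $V$ be $X$ or a finite-dimensional subspace of $X$. For every $k>0$ and $g\in\cG$, the equation $P_VAv=P_V\cF^*g$ has a solution $v\in V$. The element $F_Vg:=\cF v$ is independent of the choice of $v$, and $\|F_V\|\le1$. Likewise, for plane-wave data a solution exists and its far field is unique.
\end{lemma}

\begin{proof}
By \eqref{eq:optical}, $\cF$ vanishes on the kernel of $P_VA|_V$ and on the kernel of its adjoint. The first fact gives uniqueness of $\cF v$. The second gives solvability, by the Fredholm alternative. Finally, $\|\cF v\|^2=\Im a_k(v,v)=\Im(g,\cF v)\le\|g\|\|\cF v\|$.
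\end{proof}

Set $F:=F_X$ and $F_h:=F_{V_h}$. Their kernels are the same constant multiple of $u^\infty$ and $u_h^\infty$, and
\begin{equation}\label{eq:HS}
\|F\|_\HS^2=\tfrac14(k/2\pi)^{d-1}\|u^\infty\|^2,\qquad
\|F-F_h\|_\HS^2=\tfrac14(k/2\pi)^{d-1}\|u^\infty-u_h^\infty\|^2 .
\end{equation}

\begin{remark}[The error in operator norm need not be small]\label{rem:circle}
Consider (D) on the unit circle, with piecewise constants on $m$ equal arcs. Fix $n\ge1$ and a zero $k_*>0$ of $J_n$. Both $F$ and $F_h$ preserve the span of the modes $\re^{\ri l\theta}$ with $l\equiv n\bmod m$. On this span, $F$ has norm $\sup_l|J_l(k)/H^{(1)}_l(k)|$, and $F_h$ has norm $\Im\mu/|\mu|$, where $\mu(k):=\ri\sum_l(n/l)^2J_l(k)H_l^{(1)}(k)$. As $m\to\infty$, the real part of $\mu$ tends to $-J_nY_n$, so it vanishes at some $k_m\to k_*$. At $k_m$ the norm of $F_h$ on this span is $1$, while that of $F$ tends to $0$. Hence $\|F-F_h\|\ge1-o(1)$ near $k_*$ on arbitrarily fine meshes, and $k_*$ can be arbitrarily large.
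\end{remark}

\paragraph{Rescaling.}
Until the end of \S\ref{sec:proofs}, and in Appendix \ref{app:lower}, we assume the hypotheses of Theorem \ref{thm:main}. We let $k$ run through an arbitrary sequence tending to infinity, with $h=h(k)$ satisfying $hk\to0$. Constants are independent of $k$.

We dilate space by the factor $k$. The boundary becomes $\Gamma_k:=k\Gamma$, the wavenumber becomes $1$, and the meshwidth becomes $hk$. The operators $F$ and $F_h$ do not change. We write
\[
a:=a_1,\qquad \cU:=\cU_1,\qquad Rf:=\Phi_1*f,\qquad G:=(1-\Delta)^{-1}.
\]
With $\mathbf v:=(v,\cB v)$, the energy norm and a weaker norm are given by
\[
\|v\|=\|\mathbf v\|_{H^{-1}(\Rea^d)},\qquad \wk v:=\|\mathbf v\|_{H^{-2}(\Rea^d)} .
\]
In cases (D) and (N), let $\cP v:=Gv$ and $\cP v:=\dv Gv$, respectively. Up to sign, these are the single- and double-layer potentials of $1-\Delta$, and Green's identity gives
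\begin{equation}\label{eq:iso}
\|\cP v\|_{H^1(\Rea^d\setminus\Gamma_k)}=\|v\| .
\end{equation}

We use the following standard facts \cite{JW84,Mc00}. For $0<s<1$, the trace map $H^{s+1/2}(\Rea^d)\to H^s(\Gamma_k)$ is bounded and has a bounded right inverse. Functions in $H^1(\Rea^d\setminus\Gamma_k)$ lie in $H^{1/4}(\Rea^d)$ and have one-sided traces in $H^{1/2}(\Gamma_k)$. The space $H^{1/2}(\Gamma_k)$ interpolates between $L^2$ and $H^1$. The constants are independent of $k\ge1$, because a partition of unity at unit scale reduces each statement to graphs with a fixed Lipschitz constant.

Fix $R_0$ with $\Gamma\subset\{|x|<R_0\}$, and define
\[
N:=\{\dist(x,\Gamma_k)<1\},\qquad N':=\{\dist(x,\Gamma_k)<k^{1/4}\},\qquad B:=\{|x|<5R_0k\}.
\]
Then $|N|\le Ck^{d-1}$ and $|N'|\le Ck^{d-3/4}$. Moreover, for $r\ge1$ and $\delta\ge1/k$,
\begin{equation}\label{eq:vol}
|N\cap B(x,r)|\le Cr^{d-1},\qquad \big|\{x\in N:\dist(x,k\Sigma)<\delta k\}\big|\le C\delta k^{d-1}.
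\end{equation}

\begin{definition}[Estimates on large subspaces]
Let $\mathsf p,\mathsf q$ be seminorms on a vector space, all depending on $k$. We write $\mathsf p\preceq\mathsf q$ if, for every $\eta>0$, there is $C$ such that, for all large $k$, $\mathsf p\le C\mathsf q$ on a subspace of codimension at most $\eta k^{d-1}$.
\end{definition}

The relation $\preceq$ is transitive, and it is preserved by sums and by composition with linear maps. An operator $T$ has at most $\|T\|_\HS^2/s^2$ singular values exceeding $s$. Therefore
\begin{equation}\label{eq:cheb}
\|T\|_\HS^2\le Ck^{d-1}\quad\text{implies}\quad\|Tf\|\preceq\|f\| .
\end{equation}

\section{The behaviour of the integral operators on large subspaces}\label{sec:operators}

\begin{lemma}[The free resolvent near the boundary]\label{lem:free}
For $f\in L^2(N)$,
\[
\|Rf\|_{L^2(N)}+k^{-1/4}\|Rf\|_{L^2(N')}+k^{-1/2}\|Rf\|_{L^2(B)}\preceq\|f\|_{L^2(N)} .
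\]
\end{lemma}

\begin{proof}
Write $\Phi_1$ as the sum of an integrable function and a smooth function $\Psi$ that equals $\Phi_1$ for $|z|\ge1$. Convolution with the first is bounded on $L^2$, so it suffices to treat $u:=\Psi*f$. With $\langle z\rangle:=(1+|z|^2)^{1/2}$, we have $|\Psi|+|\nabla\Psi|\le C\langle z\rangle^{-(d-1)/2}$. By \eqref{eq:vol},
\begin{equation}\label{eq:log}
\int_N\langle x-y\rangle^{1-d}\rd y\le C\log k,\qquad\int_B\langle x-y\rangle^{1-d}\rd x\le Ck .
\end{equation}
The estimates on $N'$ and $B$ now follow from \eqref{eq:cheb}. On $N$ we have to remove the logarithm.

Let $L:=k^{1/4}$, let $\{x_\alpha\}$ be a maximal $L$-separated subset of $\Gamma_k$, and put $\varrho_\alpha:=\varrho(x_\alpha/k)$. There are at most $C(k/L)^{d-1}$ points $x_\alpha$, and the balls $B(x_\alpha,2L)$ cover $N$. The balls with $\varrho_\alpha<k^{-1/4}$ cover a part of $N$ of volume $O(k^{d-5/4})$, and on this part \eqref{eq:log} and \eqref{eq:cheb} suffice.

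For each remaining $\alpha$, use Cartesian coordinates $(x',t)$ centred at $x_\alpha$, with the $t$-axis along the normal $\nu_\alpha$ at $x_\alpha$. Since $L^2/(k\varrho_\alpha)\le k^{-1/4}$, \eqref{eq:pw} shows that $N\cap B(x_\alpha,2L)\subset\{|t|<2\}$ for large $k$. It also shows that, if $x\in Z_\alpha:=(-3L,3L)^{d-1}\times(-2,2)$, $y\in N$, and $r=|x-y|$, then
\[
|\nu_\alpha\cdot(x-y)|\le C+Cr\min\{1,r/(k\varrho_\alpha)\}.
\]
Let $u_\alpha(x'):=\beta(x'/L)u(x',0)$, where $\beta\in C_c^\infty(\{|x'|<3\})$ equals $1$ for $|x'|\le2$.

Now $\Psi(z)$ is $\re^{\ri|z|}$ times a symbol of order $-(d-1)/2$ for large $z$, and $(\Delta+1)\Psi$ has compact support. Hence $\partial_t\Psi$, $\partial_t^2\Psi$, and $(\Delta_{x'}+1)\Psi$ are all $O(\langle z\rangle^{-(d+1)/2}(1+|\nu_\alpha\cdot z|))$. The maps $f\mapsto\partial_tu|_{Z_\alpha}$ and $f\mapsto(\Delta_{x'}+1)u_\alpha$ therefore have kernels bounded by
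\[
C\langle r\rangle^{-(d-1)/2}\big(L^{-1}+\langle r\rangle^{-1}+\min\{1,r/(k\varrho_\alpha)\}\big).
\]
By \eqref{eq:vol}, their squared Hilbert--Schmidt norms are at most $CL^{d-1}(1+|\log\varrho_\alpha|)$. The sum of these over $\alpha$ is at most $Ck^{d-1}\int_\Gamma(1+|\log\varrho|)$, and the integral is finite by \eqref{eq:pw}. Thus
\[
\Big(\sum_\alpha\|\partial_tu\|^2_{L^2(Z_\alpha)}+\|(\Delta_{x'}+1)u_\alpha\|^2_{L^2}\Big)^{1/2}\preceq\|f\| .
\]

Expand $u_\alpha$ in a Fourier series on $(-3L,3L)^{d-1}$. Given $0<\tau<1$, for large $k$ at most $C\tau L^{d-1}$ frequencies satisfy $\big||\xi|^2-1\big|<\tau$. Requiring the corresponding coefficients to vanish for all $\alpha$ imposes at most $C\tau k^{d-1}$ conditions on $f$, and then $\|u_\alpha\|\le\tau^{-1}\|(\Delta_{x'}+1)u_\alpha\|$. Since $\tau$ is arbitrary and
\[
\|u\|_{L^2(N\cap B(x_\alpha,2L))}\le C\|u_\alpha\|_{L^2}+C\|\partial_tu\|_{L^2(Z_\alpha)},
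\]
the result follows.
\end{proof}

Let $A_0$ be the operator of the form $a_0(v,w):=(v,w)_{H^{-1}}-(\cB v,\cB w)_{H^{-1}}$, so that $\|A_0\|\le1$. Put
\[
\tn v:=\|v\|+k^{-1/4}\|\cU v\|_{L^2(N')}+k^{-1/2}\|\cU v\|_{L^2(B)} .
\]

\begin{corollary}[Boundedness on large subspaces]\label{cor:bounded}
We have $\|\cF\|_\HS^2\le Ck^{d-1}$ and, on $X$,
\[
\|(A-A_0)v\|+\|\cF v\|\preceq\wk v,\qquad \|Av\|+\tn v\preceq\|v\| .
\]
\end{corollary}

\begin{proof}
Choose a real radial $\rho\in C_c^\infty(\{|x|<1\})$ with $\widehat\rho=1$ on $\Sph$. Then $\rho*\mathbf v$ is supported in $N$ and has $L^2$ norm at most $C\wk v$. The map $\cF$ is $v\mapsto\rho*v$ followed by an operator $L^2(N)\to\cG$ with bounded kernel. This proves both statements about $\cF$.

The operator $R-G-\widehat\rho(D)R\,\widehat\rho(D)$ is a Fourier multiplier with symbol $O(\langle\xi\rangle^{-4})$. Hence
\[
|(a-a_0)(v,w)|\le C\big(\|R(\rho*\mathbf v)\|_{L^2(N)}+\wk v\big)\|w\|,
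\]
and Lemma \ref{lem:free} gives the statements about $A$.

Finally, $R(1-\widehat\rho(D))$ has symbol $O(\langle\xi\rangle^{-2})$. Therefore $\|\cU v-Rf\|_{L^2(\Rea^d)}\le C\|v\|$, where $f:=(I-\cB^*\cB)\rho*v$ is supported in $N$ and $\|f\|_{L^2}\le C\|v\|$. Lemma \ref{lem:free} applies again.
\end{proof}

\begin{lemma}[A uniform G\aa rding inequality]\label{lem:garding}
If $V$ is $X$ or $V_h$, then
\[
\|v\|\le C\big(\|P_VA_0v\|+\wk v\big)\quad\text{for all }v\in V .
\]
\end{lemma}

\begin{proof}
In case (D), $A_0=I$.

In case (N), $-a_0(v,v)=\|v\|^2-2\|v\|^2_{H^{-1}}$. The scalar density $\phi$ is, up to sign, the jump of $\cP v$. So \eqref{eq:iso} and the trace theorem give $\|v\|_{H^{-3/4}}\le C\|\phi\|_{L^2(\Gamma_k)}\le C\|v\|$. By interpolation, $\|v\|_{H^{-1}}\le C\|v\|^{4/5}\wk v^{1/5}$, and Young's inequality finishes the proof.

In case (M), let $\mu:=\|\dv_\Gamma v\|_{H^{-1}(\Gamma_k)}$. The right inverse of the trace, with $s=3/4$, gives
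\[
\mu\le C\|\cB v\|_{H^{-5/4}(\Rea^3)}\le C\|v\|^{3/4}\wk v^{1/4}.
\]
We can write $\dv_\Gamma v=\dv_\Gamma w+q$ with $w\in V$ and $\|w\|_{L^2(\Gamma_k)}+\|q\|_{L^2(\Gamma_k)}\le C\mu$. For $V=V_h$ this is \eqref{eq:lift} after rescaling. For $V=X$, solve $(1-\Delta_\Gamma)q=\dv_\Gamma v$ in $H^1(\Gamma_k)$ and take $w=-\nabla_\Gamma q$. In both cases $\|w\|\le C\|v\|$ and
\[
a_0(v,v-2w)=\|v\|^2-2(v,w)_{H^{-1}}-2(\cB v,q\,\delta_{\Gamma_k})_{H^{-1}} .
\]
Hence $\|v\|\le C\|P_VA_0v\|+C\mu$, and we use Young's inequality again.
\end{proof}

\section{There are few approximate null vectors}\label{sec:beams}

\paragraph{Wave packets.}
Let $\kappa:U\subset\Rea^{d-1}\to\Gamma\setminus\Sigma$ be a smooth chart, let $\chi\in C_c^\infty(U)$, and let $e(s)$ be a smooth real unit section of $\ran\Pi(\nu(\kappa(s)))$. For $y,\xi\in\Rea^{d-1}$, define a function on $\Gamma_k$ by
\[
\varphi_{y,\xi}(k\kappa(s)):=k^{-(d-1)/4}\chi(s)\,\re^{\ri k\xi\cdot(s-y)-k|s-y|^2/2}\,e(s).
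\]
The next lemma says that almost every wave packet is approximately in the range of the transposed integral operator, with a bounded smooth preimage. It is the only place where we use that periodic rays have measure zero.

\begin{lemma}[Approximate preimages of wave packets]\label{lem:beam}
For almost every $(y,\xi)$ and every $\eps>0$, there are a compact set $\Gamma'\subset\Gamma\setminus\Sigma$ and smooth densities $\psi=\psi(k)$, supported in $k\Gamma'$ and bounded in $H^2(\Gamma_k)$, such that, for large $k$,
\[
\big|\langle v,\varphi_{y,\xi}\rangle-a(v,\overline\psi)\big|\le\eps\tn v\quad\text{for all }v\in X .
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_{y,\xi}$. If $y\notin\supp\chi$, then $\varphi$ is exponentially small and we take $\psi=0$. So let $y\in\supp\chi$. Constants below may depend on $y,\xi,\eps$.

Call a function $r$ \emph{negligible} if $|\langle\cU v,r\rangle|\le o(1)\tn v$ uniformly in $v$. This holds if $r$ is supported in $N'$ and $\|r\|_{L^2}=O(k^{-1/2})$. It also holds if $r$ is supported in $B$ and $\|r\|_{L^2}=O(k^{-1})$.

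\emph{Step 1: reduction.} On each side of $\Gamma_k$ we construct a field $w$, smooth up to the boundary and supported in $B$, whose support meets $\Gamma_k$ only in a set $k\Gamma'$. It will have the following properties.
\begin{itemize}
\item[(a)] In every $H^s(\Gamma_k)$, the traces of $w$ and $\nabla w$ are bounded and $\Pi(\nu)w-\varphi=O(k^{-1/2})$.
\item[(b)] $r:=(\cL-1)w$ is the sum of a negligible function and a function supported in $B$ with $L^2$ norm at most $\frac13\eps k^{-1/2}$.
\end{itemize}
Suppose this is done. Extend $\Pi(\nu)w-\varphi$ constantly along normals, cut it off at unit distance, and subtract it from $w$. This changes $r$ negligibly, and now $\Pi(\nu)w=\varphi$ from both sides.

The combined field $w$ then lies in $H^1$, $H(\dv)$, or $H(\curl)$ of $\Rea^d$, respectively, and $(\cL-1)w=r+\psi$ in $\Rea^d$. Here $\psi$ is the layer whose density is, up to sign, the jump of $\partial_\nu w$, $\nu\dv w$, or $\nu\times\curl w$. So $\psi\in X$, and $\psi$ is bounded in $H^2(\Gamma_k)$. Since $w$ has compact support, $w=\cU(r+\psi)$. Pairing with a mollification of $v$ and passing to the limit, we get
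\begin{equation}\label{eq:green}
\langle v,\varphi\rangle=\langle\cU v,r\rangle+a(v,\overline\psi),
\end{equation}
which proves the lemma.

Fix a side, and let $n$ be the unit normal pointing into it. Let $\xi^\sharp$ be the tangent vector at $\kappa(y)$ with $D\kappa(y)^T\xi^\sharp=\xi$. Excluding a null set, assume $|\xi^\sharp|\ne1$. Set
\[
\omega:=\xi^\sharp+\gamma n,\qquad\gamma:=(1-|\xi^\sharp|^2)^{1/2}\in(0,1]\cup\ri(0,\infty).
\]
Then $\omega\cdot\omega=1$ and $\omega\cdot n\ne0$. Hence there is $p\in\ran\Pi(\omega)$ with $\Pi(n)p=\chi(y)e(y)$. In case (N) it is a multiple of $\omega$, and in case (M) it is a multiple of $e-\gamma^{-1}(e\cdot\omega)n$.

\emph{Step 2: evanescent packets.} Suppose $|\xi^\sharp|>1$. At $x=k\kappa(s)+tn(s)$ set
\[
w:=k^{-(d-1)/4}p\,\re^{\ri\Theta},\qquad\Theta:=k\xi\cdot(s-y)+\tfrac{\ri k}2|s-y|^2+\gamma t,
\]
cut off smoothly to $s$ near $y$ and $t<k^{1/4}$. We have $\nabla_x\Theta=\omega+O(|s-y|+t/k)$, $\nabla^2_x\Theta=O(1/k)$, and $\Pi(\omega)p=p$. So $r$ is supported in $N'$ with norm $O(k^{-1/2})$, and (a) and (b) hold.

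\emph{Step 3: Gaussian beams.} Suppose $|\xi^\sharp|<1$. Excluding a null set, assume that the ray launched from $(\kappa(y),\omega)$ is regular and not periodic. Parametrise it by arclength $t$.

Near a segment with direction $\omega_j$, write $x=k(x_j+t\omega_j+z)$ with $z\perp\omega_j$, and define
\[
b_j:=k^{-(d-1)/4}\alpha(t)\,\re^{\ri k(t+\frac12z\cdot M(t)z)},\qquad M'=-M^2,\quad\alpha'=-\tfrac12(\tr M)\alpha .
\]
Here $M$ is complex symmetric with $\Im M>0$; these properties persist for all $t$, since $(M^{-1})'=I$. The quantity $\mathcal E:=\pi^{(d-1)/2}|\alpha|^2(\det\Im M)^{-1/2}$ is constant. For smooth $\beta(t)$, direct calculation gives
\begin{equation}\label{eq:beamcalc}
(\Delta+1)(\beta b_j)=\big(2\ri k^{-1}\beta'+O(|z|^4+k^{-2})\big)b_j,\qquad
\int|\beta b_j|^2\rd x=k\,\mathcal E\int|\beta|^2\rd t ,
\end{equation}
and the remainder obeys the same bound after differentiation in $x$.

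At an endpoint of the segment, $z$ is a local coordinate on $\Gamma$, by transversality, and $t$ is a real function of $z$. So we can choose $M$ to match, to second order, any phase on $\Gamma$ that has the correct value and gradient and whose Hessian has positive imaginary part.

On the first segment, we match the phase $\xi\cdot(s-y)+\frac\ri2|s-y|^2$ and take $\alpha(0)=1$ and $p_0=p$. At each reflection, we match the phase of the arriving beam and keep $\alpha$ continuous. With $\mathsf R:=I-2\nu\nu^T$, we set
\[
p_{j+1}:=-p_j,\qquad\mathsf Rp_j,\qquad-\mathsf Rp_j
\]
in cases (D), (N), (M), respectively. Then $p_{j+1}\in\ran\Pi(\omega_{j+1})$, $|p_{j+1}|=|p_j|$, and $\Pi(\nu)(p_j+p_{j+1})=0$. The two matrices $\Im M$ are conjugate by $\mathsf R$, so $\mathcal E$ is the same on all segments.

Let $\beta$ equal $1$ near $t=0$ and vanish for large $t$. Define
\[
w:=\sum_j\cL\big(p_j\,\zeta(z)\beta(t)\,b_j\big).
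\]
The sum is finite. The cutoff $\zeta$ equals $1$ near $0$ and has small support, and the $j$th term is restricted to the thin tube around the $j$th segment that is cut off by $\Gamma_k$ at its ends.

On $\Gamma_k$, the terms that should agree or cancel do so up to $O(k^{-1}+|z|+k|z|^3)\,k^{-(d-1)/4}\re^{-ck|z|^2}$, and likewise for their derivatives. This gives (a). Since $(\cL-1)\cL=-\cL(\Delta+1)$ and $\Pi(\omega_j)p_j=p_j$, \eqref{eq:beamcalc} gives
\begin{equation}\label{eq:residual}
r=r_0+O_{L^2}(k^{-1}),\qquad r_0:=-2\ri k^{-1}\sum_jp_j\zeta\beta'b_j .
\end{equation}
It remains to choose $\beta$.

\emph{Step 4: the ray does not escape.} The ray then has infinite length and stays in $\{|x|<R_0\}$. Choose $\beta$ vanishing for $t\ge T$ with $\int|\beta'|^2\le2/T$. Two segments of the ray either coincide or share at most one point. In the second case, the inner product of the corresponding terms of $r_0$ is $o(k^{-1})$. Since the ray is not periodic, it traverses each segment at most once in each direction. Hence
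\[
\limsup_{k\to\infty}k\|r_0\|^2_{L^2}\le2\cdot4\,\mathcal E|p|^2\int|\beta'|^2\le16\,\mathcal E|p|^2/T .
\]
Taking $T$ large gives (b).

\emph{Step 5: the ray escapes.} Choose $\beta'$ to be supported on the part of the final half-line where $3R_0<|x|/k<4R_0$. If $\supp\zeta$ is small, then $(x-x')\cdot\omega_j>0$ for $x\in\supp r_0$ and $|x'|\le R_0k$. In the integral defining $Rr_0(x')$, the phase divided by $k$ is $|x-x'|/k+t+\frac12z\cdot Mz$. It has nonnegative imaginary part, and its $t$-derivative has real part at least $1/2$. Integration by parts in $t$ shows that $Rr_0$ and all its derivatives are $O(k^{-\infty})$ on $\{|x'|\le R_0k\}$. Thus $\langle\cU v,r_0\rangle=\langle v,\cU r_0\rangle=O(k^{-\infty})\|v\|$. So $r_0$ is negligible, and (b) holds.
\end{proof}

\begin{proposition}[Dimension bound]\label{prop:key}
Let $V$ be $X$ or $V_h$. Suppose that $E=E(k)\subset X$ are subspaces on which
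\[
\|v\|\le C_0\wk v\quad\text{and}\quad\|P_VAv\|\le o(1)\|v\|
\]
uniformly in $v$. Then $\dim E=o(k^{d-1})$.
\end{proposition}

\begin{proof}
Suppose not. By Corollary \ref{cor:bounded}, after passing to a subsequence and shrinking $E$, we may assume that $\eta k^{d-1}\le\dim E<\infty$ for some $\eta>0$, and that $\|Av\|+\tn v\le C\|v\|$ on $E$. Let $\{v_l\}$ be an orthonormal basis of $E$.

\emph{Step 1: the wave-packet coefficients tend to zero.} Fix $\kappa,\chi,e$, and put
\[
m_k(y,\xi):=\Big(\sum_l|\langle v_l,\varphi_{y,\xi}\rangle|^2\Big)^{1/2}=\sup_{v\in E,\ \|v\|=1}|\langle v,\varphi_{y,\xi}\rangle| .
\]
Let $\psi$ be as in Lemma \ref{lem:beam}. Assumption \ref{ass:Vh}(i) and the trace theorem give $\|(I-P_V)\overline\psi\|\le Chk\to0$. So, for $v\in E$,
\[
|a(v,\overline\psi)|\le\|P_VAv\|\|\psi\|+\|Av\|\|(I-P_V)\overline\psi\|\le o(1)\|v\| .
\]
Since $\eps$ in Lemma \ref{lem:beam} is arbitrary, $m_k\to0$ almost everywhere. Also
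\[
m_k(y,\xi)\le C\|\varphi_{y,\xi}\|_{H^1(\Gamma_k)}\le C\langle\xi\rangle\re^{-\dist(y,\supp\chi)^2/4}.
\]
By dominated convergence, $\iint m_k^2\langle\xi\rangle^{-2d-2}\rd y\rd\xi\to0$.

\emph{Step 2: a weak norm is small away from $\Sigma$.} For $v\in X$, define a distribution $\widetilde v$ on $\Rea^{d-1}$ by letting $\langle\widetilde v,f\rangle$ be the pairing of $v$ with the function $k\kappa(s)\mapsto\chi(s)f(ks)e(s)$. By Plancherel's theorem in the variable $ky$,
\[
k^{d-1}\int|\langle v,\varphi_{y,\xi}\rangle|^2\rd y=c\,k^{(d-1)/2}\int\big|\widehat{\widetilde v}(\xi')\big|^2\re^{-k|\xi'+\xi|^2}\rd\xi' ,
\]
with $c>0$ depending only on $d$. Multiply by $\langle\xi\rangle^{-2d-2}$, integrate in $\xi$, and sum over the basis. Step 1 then gives
\begin{equation}\label{eq:weaksmall}
\sum_l\|\widetilde v_l\|^2_{H^{-d-1}(\Rea^{d-1})}=o(k^{d-1}).
\end{equation}

\emph{Step 3: contradiction.} Choose a mollifier $\sigma\in C_c^\infty(\{|x|<1\})$ so narrow that $|1-\widehat\sigma(\xi)|\le\langle\xi\rangle/(2C_0)$. Then $\wk v\le\|v\|/(2C_0)+\|\sigma*v\|_{L^2}$, so $\|v\|\le2C_0\|\sigma*v\|_{L^2}$ on $E$. Hence
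\begin{equation}\label{eq:weaklarge}
\int_N\sum_l|\sigma*v_l|^2\rd x\ge\frac{\eta k^{d-1}}{4C_0^2} .
\end{equation}
By Bessel's inequality, the integrand is bounded by a constant. By \eqref{eq:vol}, we can therefore fix $\delta>0$ such that the region $\dist(x,k\Sigma)<\delta k$ contributes less than half of the right-hand side.

Take a finite partition of unity on $\{x\in\Gamma:\varrho(x)\ge\delta/2\}$, subordinate to charts, and orthonormal frames of $\ran\Pi(\nu)$ on these charts. On the rest of $N$, $\sigma*v$ is then a fixed finite sum of terms $\sigma*(\chi(v\cdot e)e)$. Each term has $L^2$ norm at most $C\|\widetilde v\|_{H^{-d-1}}$. This follows by duality, because mollification followed by restriction to a dilated compact piece of the chart maps $L^2(\Rea^d)$ to $H^{d+1}$, uniformly in $k$. By \eqref{eq:weaksmall}, the rest of $N$ contributes $o(k^{d-1})$ to \eqref{eq:weaklarge}, a contradiction.
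\end{proof}

\begin{corollary}[Stability on large subspaces]\label{cor:stab}
If $V$ is $X$ or $V_h$, then $\|v\|\preceq\|P_VAv\|$ on $V$.
\end{corollary}

\begin{proof}
Otherwise, the spectral theorem and a diagonal argument give $\eta>0$, a subsequence, and subspaces $E\subset V$ of dimension at least $2\eta k^{d-1}$ on which $\|P_VAv\|\le o(1)\|v\|$. By Lemma \ref{lem:garding},
\[
\|v\|\le C\big(\|(A-A_0)v\|+\wk v\big)\quad\text{on }E
\]
for large $k$. By Corollary \ref{cor:bounded}, $\|v\|\le C_0\wk v$ on a subspace of $E$ of dimension at least $\eta k^{d-1}$. This contradicts Proposition \ref{prop:key}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:qo}}\label{sec:proofs}

If either theorem were false, it would fail along a sequence with $k\to\infty$ and $hk\to0$ (and, for Theorem \ref{thm:qo}, with $\Cqo\to\infty$). So it suffices to argue along such a sequence. Write $P:=P_{V_h}$ and $Q:=I-P$.

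\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:HS} and Proposition \ref{prop:lower}, we need only show that
\begin{equation}\label{eq:goal}
\|F-F_h\|_\HS^2=o(k^{d-1}).
\end{equation}
Let $v(g)\in X$ and $v_h(g)\in V_h$ be the solutions of least norm in Lemma \ref{lem:energy}, and put $\mathsf e(g):=v(g)-v_h(g)$. The map $\mathsf e$ is linear, $(F-F_h)g=\cF\mathsf e(g)$, and $PA\mathsf e(g)=0$. By Corollaries \ref{cor:stab} and \ref{cor:bounded} and \eqref{eq:cheb},
\begin{equation}\label{eq:ebound}
\|\mathsf e(g)\|\preceq\|\cF^*g\|\preceq\|g\| .
\end{equation}
Let $n(t)$ be the number of singular values of $F-F_h$ that exceed $t$.

We first show that $n(t)=o(k^{d-1})$ for each fixed $t>0$. Suppose that $n(t)\ge2\eta k^{d-1}$ along a subsequence. By \eqref{eq:ebound} and Corollary \ref{cor:bounded}, there is a subspace of $\cG$ of dimension at least $\eta k^{d-1}$ on which
\[
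\|\mathsf e(g)\|\le C\|g\|\le Ct^{-1}\|\cF\mathsf e(g)\|\le C_0\wk{\mathsf e(g)} .
\]
The map $\mathsf e$ is injective on this subspace, and its image contradicts Proposition \ref{prop:key}.

Next we bound $n(t)$ uniformly in $t$. By \eqref{eq:ebound}, for large $k$ we have $\|\mathsf e(g)\|\le C_1\|\cF^*g\|$ on a subspace of codimension at most $k^{d-1}$. For any $s>0$, at most $2\|\cF\|^2_\HS/s^2$ further conditions ensure that $\|\cF^*g\|\le s\|g\|$ and $\|\cF\mathsf e(g)\|\le s\|\mathsf e(g)\|$. Taking $C_1s^2=t$ gives
\[
n(t)\le Ck^{d-1}/t\quad\text{for }0<t\le2 .
\]
Finally, $n(t)=0$ for $t\ge2$, by Lemma \ref{lem:energy}. Therefore $\|F-F_h\|_\HS^2=2\int_0^2t\,n(t)\rd t$, and dominated convergence gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qo}]
By Corollaries \ref{cor:stab} and \ref{cor:bounded}, there are subspaces $V_1\subset V_h$ and $X_1\subset X$, each of codimension at most $\eta k^{d-1}/2$, such that $\|v\|\le C\|PAv\|$ on $V_1$ and $\|Av\|\le C\|v\|$ on $X_1$. Since $PAV_1$ has the same dimension as $V_1$, the space
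\[
X_0:=\{v\in X:\ Qv\in X_1,\ PAQv\in PAV_1\}
\]
has codimension at most $\eta k^{d-1}$. Given $v\in X_0$, choose $v_1\in V_1$ with $PAv_1=PAQv$. Then $v_h:=Pv+v_1$ solves the Galerkin equations, and $\|v-v_h\|\le(1+C^2)\|Qv\|$.
\end{proof}

\section{Proof of Theorem \ref{thm:average}}\label{sec:average}

In this section $\Gamma$ is only Lipschitz, and we dilate space by the factor $K$. The boundary is $\Gamma_K$, the meshwidth is $hK$, and the squared wavenumber is $\lambda=(k/K)^2$. We give $X$ the norm $a_{\ri}(v,v)^{1/2}$, so that \eqref{eq:iso} holds on $\Gamma_K$. Let $\mathsf w(x):=\re^{-\dist(x,\Gamma_K)/2}$.

\begin{lemma}[The error at imaginary wavenumber]\label{lem:yukawa}
For all $v\in X$, $\|\mathsf w^{-1}\cP v\|_{L^2}\le C\|v\|$. If $v\perp V_h$, then $\|\mathsf w^{-1}\cP v\|_{L^2}\le C(hK)^{1/2}\|v\|$.
\end{lemma}

\begin{proof}
The function $U:=\cP v$ solves $(1-\Delta)U=0$ off $\Gamma_K$. If $f$ is real, bounded, Lipschitz, and zero on $\Gamma_K$, then testing with $f^2U$ gives
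\[
\|\nabla(fU)\|_{L^2}^2+\|fU\|_{L^2}^2=\|U\nabla f\|^2_{L^2} .
\]
Take $f=\min\{1,\dist(\cdot,\Gamma_K)\}\min\{\mathsf w^{-1},j\}$ and let $j\to\infty$. Since $|\nabla f|\le f/2$ at distance greater than $1$ from $\Gamma_K$, we get $\|\mathsf w^{-1}U\|_{L^2}\le C\|U\|_{L^2}$. With \eqref{eq:iso}, this proves the first claim.

Let $Z$ solve $(1-\Delta)Z=\overline U$ on each side of $\Gamma_K$, with zero Dirichlet data in case (D) and zero Neumann data in case (N). By the Rellich--Ne\v cas estimate \cite[Theorem 4.24]{Mc00}, on each side
\[
\|\partial_\nu Z\|_{L^2(\Gamma_K)}+\|Z\|_{H^1(\Gamma_K)}\le C\big(\|Z\|_{H^1}+\|U\|_{L^2}\big)\le C\|U\|_{L^2}.
\]
The constant is independent of $K$. Indeed, the Rellich identity can be applied with the field $b(x/K)$, where $b\in C_c^\infty$ is fixed and $b\cdot\nu\ge c>0$ on $\Gamma$.

Now let $v\perp V_h$. In case (D), the trace of $U$ is orthogonal to $V_h$ in $L^2(\Gamma_K)$. Assumption \ref{ass:Vh2} and interpolation give $\|U\|_{L^2(\Gamma_K)}\le C(hK)^{1/2}\|v\|$. With brackets denoting jumps, Green's identity gives
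\[
\|U\|^2_{L^2}=|\langle U,[\partial_\nu Z]\rangle|\le C(hK)^{1/2}\|v\|\|U\|_{L^2}.
\]
In case (N), $\partial_\nu U$ annihilates the conjugates of the scalar densities $\phi_h$ of $V_h$. So
\[
\|U\|^2_{L^2}=|\langle\partial_\nu U,[Z]\rangle|\le C\|v\|\min_{\phi_h}\big\|\overline{[Z]}-\phi_h\big\|_{H^{1/2}(\Gamma_K)}\le C(hK)^{1/2}\|v\|\|U\|_{L^2}.\qedhere
\]
\end{proof}

For $\lambda\notin[0,\infty)$, take $\Im\sqrt\lambda>0$. With $\widehat v_1:=\Pi(\xi/|\xi|)\widehat v$ and $\widehat v_2:=\widehat v-\widehat v_1$,
\begin{equation}\label{eq:herglotz}
a_{\sqrt\lambda}(v,v)=(2\pi)^{-d}\int\Big(\frac{|\widehat v_1|^2}{|\xi|^2-\lambda}-\frac{|\widehat v_2|^2}{\lambda}\Big)\rd\xi .
\end{equation}
Put $z:=\lambda+1$. Let $b_z:=a_{\sqrt\lambda}$ in case (D) and $b_z:=(1-z)a_{\sqrt\lambda}$ in case (N). Expanding \eqref{eq:herglotz} for $|z|<1$ gives
\begin{equation}\label{eq:series}
b_z(v,w)=(v,w)\pm\sum_{j\ge1}z^j(G^{j-1}\cP v,\cP w)_{L^2},
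\end{equation}
with the plus sign in case (D) and the minus sign in case (N). For a finite-dimensional space $V$, let $\ell_n(V)$ be the coefficient of $z^n$ in $\log\det(b_z|_{V\times V})$. For $n\ge1$, it does not depend on the basis.

\begin{lemma}[Transfer from imaginary to real wavenumbers]\label{lem:transfer}
If $V\subset V'$ are finite-dimensional subspaces of $X$ and $n\ge1$, then
\[
\int_0^\infty\|F_{V'}-F_V\|_{\rm tr}\,\frac{\rd\lambda}{(1+\lambda)^{n+1}}\le\pi\,|\ell_n(V')-\ell_n(V)|,
\]
where $\|\cdot\|_{\rm tr}$ is the trace norm.
\end{lemma}

\begin{proof}
First suppose that $V'=V\oplus\mathbb Ce_0$, and write $a=a_{\sqrt\lambda}$. By \eqref{eq:herglotz}, the two Galerkin matrices are invertible for $\lambda\notin[0,\infty)$. They continue analytically to $(0,\infty)$ from above, so they are invertible there outside a discrete set.

Define $e,e^*\in e_0+V$ by $a(e,V)=0$ and $a(V,e^*)=0$. The ratio of the two determinants is the Schur complement
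\[
m(\lambda)=a(e,e)=a(e,e^*)=a(e^*,e^*).
\]
By \eqref{eq:herglotz}, $\Im m>0$ for $\Im\lambda>0$, and $m>0$ for $\lambda<0$. Thus $\log m$ has imaginary part in $(0,\pi)$ in the upper half-plane. With $\vartheta(t):=\arg m(t+\ri0)\in[0,\pi]$, its Nevanlinna representation is
\[
\log m(\lambda)=c+\frac1\pi\int_0^\infty\vartheta(t)\Big(\frac1{t-\lambda}-\frac t{1+t^2}\Big)\rd t .
\]
The coefficient of $z^n$ in $\log(1-z)$ is $-\int_0^\infty(1+t)^{-n-1}\rd t$. Hence $\ell_n(V')-\ell_n(V)$ equals
\[
\frac1\pi\int_0^\infty\frac{\vartheta(t)\rd t}{(1+t)^{n+1}}\ \text{ in case (D)},\qquad
-\frac1\pi\int_0^\infty\frac{(\pi-\vartheta(t))\rd t}{(1+t)^{n+1}}\ \text{ in case (N)}.
\]

For $\lambda>0$, the two Galerkin solutions differ by a multiple of $e$. Testing with $e^*$ gives
\[
(F_{V'}-F_V)g=m^{-1}(g,\cF e^*)\,\cF e .
\]
By \eqref{eq:optical}, $\|\cF e\|^2=\|\cF e^*\|^2=\Im m$. So $\|F_{V'}-F_V\|_{\rm tr}=\sin\vartheta\le\min\{\vartheta,\pi-\vartheta\}$, which proves the claim in this case. In general, add one basis vector at a time; all the increments of $\ell_n$ have the same sign.
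\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
Let $q:=4d+1$ and $n:=q+1$, and let $V'\supset V_h$ be finite-dimensional. Put $T:=\cP P_{V_h}\cP^*$ and $T':=\cP P_{V'}\cP^*$, where $\cP$ is regarded as a map into $L^2(\Rea^d)$.

By \eqref{eq:series} and cyclicity of the trace, $\ell_n(V_h)$ is a fixed linear combination of traces of products of $n$ factors from $\{G,T\}$, each product containing $T$. The same combination with $T'$ gives $\ell_n(V')$. By telescoping, $\ell_n(V')-\ell_n(V_h)$ is a fixed linear combination of terms
\[
\tr\big((T'-T)Y_1\cdots Y_q\big),\qquad Y_i\in\{G,T,T'\}.
\]
Since $P_{V'}-P_{V_h}$ projects onto a subspace of $V_h^\perp$, Lemma \ref{lem:yukawa} gives $\|\mathsf w^{-1}(T'-T)\mathsf w^{-1}\|\le ChK$. So each term is at most $ChK\,\|\mathsf wY_1\cdots Y_q\|_{\rm tr}$ in modulus. We factor
\[
\mathsf wY_1\cdots Y_q=\prod_{i=1}^q\mathsf w^{1/q}\big(\mathsf w^{1-i/q}Y_i\,\mathsf w^{-(1-i/q)}\big).
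\]
Each operator in parentheses is uniformly bounded from $L^2$ to $H^1(\Rea^d\setminus\Gamma_K)\subset H^{1/4}(\Rea^d)$. For $G$ this follows from the exponential decay of its kernel. For $T$ and $T'$ it follows from \eqref{eq:iso} and Lemma \ref{lem:yukawa}.

For $q\ge2$, the Schatten norms satisfy $\|f(x)g(D)\|_{\mathfrak S_q}\le C\|f\|_{L^q}\|g\|_{L^q}$ \cite[Theorem 4.1]{Si05}. Hence
\[
\big\|\mathsf w^{1/q}\langle D\rangle^{-1/4}\big\|^q_{\mathfrak S_q}\le C\int\mathsf w\rd x\int\langle\xi\rangle^{-q/4}\rd\xi\le CK^{d-1}.
\]
H\"older's inequality now gives $|\ell_n(V')-\ell_n(V_h)|\le C\,hK\cdot K^{d-1}$, with $C$ independent of $V'$.

By Lemma \ref{lem:energy}, $\|F_{V'}-F_h\|^2_\HS\le2\|F_{V'}-F_h\|_{\rm tr}$. So Lemma \ref{lem:transfer} gives
\[
\int_{1/4}^1\|F_{V'}-F_h\|_\HS^2\rd\lambda\le C\,hK\cdot K^{d-1}.
\]
Let $V'$ increase through a sequence with dense union in $X$. Outside the discrete set of interior eigenvalues, the form $a_{\sqrt\lambda}$ is invertible and, up to sign, a compact perturbation of a coercive form \cite{Mc00}. So the Galerkin method converges \cite[\S4.2]{SS11}, and $F_{V'}\to F$ strongly. By Fatou's lemma, the last bound holds with $F$ in place of $F_{V'}$. The theorem follows from \eqref{eq:HS}.
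\end{proof}

\appendix
\section{A lower bound on the far field}\label{app:lower}

We return to the setting and notation of \S\ref{sec:energy}--\ref{sec:beams}.

\begin{proposition}\label{prop:lower}
$\liminf_{k\to\infty}k^{1-d}\|F\|_\HS^2>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: many rays are deflected.} We use the phase-volume argument of \cite{PR11}. Give the oriented lines $\ell=\{x_0+t\omega_0\}$, $x_0\perp\omega_0$, the measure ${\rm d}\ell={\rm d}x_0\rd\omega_0$. Let $B_0:=\{|x|<R_0\}$.

The length of $\ell\cap B_0$ has integral $|B_0||\Sph|$. By invariance of Liouville measure, the length inside $B_0$ of the ray arriving along $\ell$ has integral at most $|B_0\setminus\Omega^-||\Sph|$. So, for a set of lines of positive measure, the ray is regular and shorter than the chord. Such a ray escapes, and it does not leave along $\ell$ with the same orientation. A ray that leaves along $\ell$ with the opposite orientation retraces itself, so it has a normal reflection, and these rays form a null set. Hence, for a set of lines $\ell$ of positive measure, the ray leaves along a different line. Call these lines \emph{deflected}.

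\emph{Step 2: a functional that would be small.} Suppose that $\|F\|^2_\HS=o(k^{d-1})$ along a sequence, and fix $\eta>0$. Let $v(g)$ be the solution of least norm of $Av=\cF^*g$. By Corollaries \ref{cor:bounded} and \ref{cor:stab} and \eqref{eq:cheb}, there is a closed subspace $\cG_0\subset\cG$ of codimension at most $\eta k^{d-1}$ on which
\[
\tn{v(g)}+k^{-1/4}\|u_g^I\|_{L^2(N')}\le C\|g\|,\qquad\|Fg\|\le o(1)\|g\| .
\]
For all $g\in\cG$ we also have $\|u_g^I\|_{L^2(B)}\le Ck^{1/2}\|g\|$ \cite{AH76}.

Choose a real unit vector $p\in\ran\Pi(\omega_0)$, measurably in $\omega_0$. For a deflected line $\ell$, construct a beam $w$ along the reversed ray, as in Lemma \ref{lem:beam}, with polarisation $p$ on the last segment. Switch it on and off in $3R_0<|x|/k<4R_0$, switching it on away from $k\ell$. Correct it so that $\Pi(\nu)w=0$, and extend it by zero into the obstacle.

In \eqref{eq:residual} we now have $r_0=r_{\rm on}+r_{\rm off}$, with $\|r_0\|_{L^2}=O(k^{-1/2})$. So the functional $\Lambda(g):=\langle u_g^I,r_0\rangle$ has norm at most $C_\ell$, independently of $k$ and $\eta$.

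Let $v=v(g)$. Since $(\cL-1)u^I_g=0$, we have $a(v,\overline\psi)=\langle u_g^I,\psi\rangle=-\langle u_g^I,r\rangle$. So \eqref{eq:green} with $\varphi=0$ gives $\langle u_g^I,r\rangle=\langle\cU v,r\rangle$. For $g\in\cG_0$, replacing $r$ by $r_0$ changes each side by $o(1)\|g\|$.

Step 5 of Lemma \ref{lem:beam} applies to $r_{\rm off}$ and to $\overline{r_{\rm on}}$. If $\overline\cU$ denotes the operator with the conjugate kernel, then $\cU v-\overline\cU v=2\ri\,u^I_{\cF v}$. Therefore
\begin{equation}\label{eq:Lambdasmall}
|\Lambda(g)|\le C\|Fg\|+o(1)\|g\|\le o(1)\|g\|\quad\text{for }g\in\cG_0 .
\end{equation}

\emph{Step 3: the functional is not small.} On the cap $\omega\cdot\omega_0>1/2$, set
\[
g_\ell(\omega):=k^{(d-1)/4}\re^{-k|\omega-\omega_0|^2/2-\ri k\omega\cdot x_0}\,\Pi(\omega)p,
\]
and set $g_\ell=0$ elsewhere. Then $\|g_\ell\|\le C$. By non-stationary phase, $u^I_{g_\ell}=O(k^{-\infty})$ on $\supp r_{\rm on}$.

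At $x=k(x_0+t\omega_0)+k^{1/2}z$, with $z\perp\omega_0$, the function $k^{(d-1)/4}\re^{-\ri kt}u^I_{g_\ell}$ converges boundedly to $p\,U(t,z)$, where
\[
U(t,z):=|c_1|\int_{\omega_0^\perp}\re^{\ri\xi\cdot z-(1+\ri t)|\xi|^2/2}\rd\xi,\qquad 2\ri\partial_tU+\Delta_zU=0 .
\]
In the same variables, the last beam is a unimodular constant times $k^{-(d-1)/4}\re^{-\ri kt}W(t,z)$, where $W$ is a Gaussian satisfying $-2\ri\partial_tW+\Delta_zW=0$. So $\int UW\rd z$ is independent of $t$. It is nonzero, being the integral of a complex Gaussian. Since $|\int\beta'|=1$ on the last segment,
\[
|\Lambda(g_\ell)|\to c_\ell:=2\Big|\int UW\rd z\Big|>0 .
\]
With \eqref{eq:Lambdasmall}, this gives $\liminf_k\dist(g_\ell,\cG_0)\ge c_\ell/C_\ell$ for every deflected $\ell$. The right-hand side is positive and independent of $\eta$.

On the other hand, Plancherel's theorem in $x_0$ gives $k^{d-1}\int|(g,g_\ell)|^2\rd\ell\le C\|g\|^2$. Summing over an orthonormal basis of $\cG_0^\perp$, we get $\int\dist(g_\ell,\cG_0)^2\rd\ell\le C\eta$, with $C$ independent of $\eta$. For small $\eta$, this contradicts Fatou's lemma.
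\end{proof}

\section{Raviart--Thomas spaces satisfy Assumption \ref{ass:Vh}(ii)}\label{app:RT}

Let $\Gamma$ be polyhedral, with a conforming shape-regular triangulation. Let $Y_h$ be the space of piecewise polynomials of degree $p\geq0$, and let $V_h$ be the corresponding Raviart--Thomas space. Norms and inner products here are those of $L^2$. For $f\in Y_h$, define $\nabla_hf\in V_h$ by $(\nabla_hf,w)=-(f,\dv_\Gamma w)$ for all $w\in V_h$, and set
\[
|f|_h^2:=\sum_{\text{triangles }\tau}\|\nabla_\Gamma f\|_{L^2(\tau)}^2+\sum_{\text{edges }e}|e|^{-1}\|[f]\|^2_{L^2(e)} .
\]
We need two standard constructions.

First, let $w\in V_h$ have the interior moments of $\nabla_\Gamma f$ and the normal components $\pm|e|^{-1}[f]$. With the appropriate signs, $-(f,\dv_\Gamma w)=|f|_h^2$, and $\|w\|\le C|f|_h$ by scaling. Thus $|f|_h\le C\|\nabla_hf\|$.

Second, form the continuous piecewise-linear function whose value at each vertex is the average of the means of $f$ on the adjacent triangles. On each triangle, add the cubic bubble times a polynomial of degree $p$, chosen to restore the moments of $f$. By scaling, the result $\widetilde f\in H^1(\Gamma)$ satisfies
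\[
\widetilde f-f\perp Y_h,\qquad\|\widetilde f\|\le C\|f\|,\qquad\|\nabla_\Gamma\widetilde f\|\le C|f|_h .
\]

Given $v\in V_h$, solve $-\dv_\Gamma\nabla_hf+k^2f=\dv_\Gamma v$ in $Y_h$, and put $w:=-\nabla_hf$ and $q:=kf$. If $\mu$ is the supremum in \eqref{eq:lift}, then
\[
\|w\|^2+\|q\|^2=(\dv_\Gamma v,f)=(\dv_\Gamma v,\widetilde f)\le C\mu\,(\|w\|+\|q\|),
\]
which proves \eqref{eq:lift}.

On a curved surface, the spaces are defined by the Piola transform under a bi-Lipschitz, facewise smooth map from a polyhedral surface. Property \eqref{eq:lift} is preserved by this transform, with $q$ transformed as a density.

\end{document}
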